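# Quantization of the order parameter in the doubly nonlocal logistic equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study all stationary states of the logistic equation on a ring, with a growth kernel of range α and a step competition kernel of range β. We prove that, as α → 0, the whole diagram of the order parameter against β converges to an explicit comb of triangular teeth. No symmetry or smallness of the patterns is assumed. For irrational β the order parameter is quantized, with one level for each unstable mode. We construct patterns on every level and determine their profile, entropy and first correction in α. Only the tallest family of levels can contain stable members of this construction. In dimension d, the supremum of the long-time order parameter is exactly $2^d\Delta_d-1$, where $\Delta_d$ is the sphere-packing density.

## I. Introduction

A population that competes over a finite distance can split into regularly spaced groups, even in a uniform habitat [1,2]. Barbosa et al. [3] investigated this effect in the equation

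$$
\partial_t u=g_\alpha*u-u\,(h_\beta*u), \tag{1}
$$

written here with unit rates. The kernel $g_\alpha$ disperses offspring over a distance α, and $h_\beta$ describes competition over a distance β. Expanding the first convolution gives the nonlocal Fisher–Kolmogorov equation, with diffusion constant $D=\frac12\int y^2g_\alpha(y)\,dy$.

They reported three kinds of stationary state: uniform, cosine-like with three or more crests, and double Gaussian. They also introduced an order parameter ρ, the excess of the total population over that of the uniform state. Plotted against β, it forms a chain of arches, one for each number of crests. These findings rest on simulations and a one-harmonic approximation.

Kuehn and Tkachov [4], who include a mortality term, proved that small periodic solutions bifurcate from the uniform state. For the diffusive equation, Hamel and Ryzhik [5] proved the existence of periodic states, and Perthame and Génieys [6] studied concentration at small diffusion. The closest work is that of Needham, Billingham, Ladas and Meyer [7], on the diffusive equation with a step kernel. They located the regions of periodic states, continued the branches numerically, and obtained cosine-shaped humps by matched asymptotic expansions.

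These works follow particular solutions. They do not decide which values of ρ an arbitrary stationary state can have. We answer that question completely in the limit of short-range dispersal. We also prove the hump asymptotics for Eq. (1), and find the optimal upper bound on ρ in every dimension.

## II. Pattern solutions

The habitat is a ring of length 1, and

$$
h_\beta=\frac{1}{2\beta}\mathbf 1_{\{|x|<\beta\}},\quad 0<\beta\le\tfrac12,
\qquad g_\alpha(x)=\frac1\alpha\, g\!\left(\frac x\alpha\right).
$$

Here $g$ is a fixed, bounded, even probability density, supported in $[-1,1]$ and nonincreasing in $|x|$. The model of [3] has $g=\frac12$ on $(-1,1)$, and then $D=\alpha^2/6$.

A *stationary state* is a positive, continuous, 1-periodic function $U$ that solves Eq. (1). Its order parameter is $\rho=\int_0^1U\,dx-1$. Put

$$
v=\frac{U}{2\beta},\qquad V(x)=\int_{x-\beta}^{x+\beta}v,\qquad n=\int_0^1v .
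$$

Then

$$
g_\alpha*v=Vv,\qquad 1+\rho=2\beta n. \tag{2}
$$

Let $\mathcal D_\alpha$ be the set of all pairs $(\beta,\rho)$ realized by stationary states. For integers $1\le j\le m/2$, define a *tooth* as the union of a ramp and a cliff:

$$
\begin{aligned}
\text{ramp:}\quad&\rho=\frac{2m\beta}{2j-1}-1,&&\frac{2j-1}{2m}\le\beta\le\frac jm,\\
\text{cliff:}\quad&\beta=\frac jm,&&0\le\rho\le\frac1{2j-1}.
\end{aligned} \tag{3}
$$

Let $\mathcal D_0$ be the union of all teeth with the segments $[0,\frac12]\times\{0\}$ and $\{0\}\times[0,1]$. The teeth accumulate only on these two segments, so $\mathcal D_0$ is compact.

**Theorem 1.** *As α → 0, $\mathcal D_\alpha$ converges to $\mathcal D_0$ in the Hausdorff distance. For fixed irrational β, the set of order parameters of all stationary states converges to*

$$
\{0\}\cup\left\{\frac{2m\beta}{2\lceil m\beta\rceil-1}-1\;:\;m\ge1,\ \sin(2\pi m\beta)<0\right\}.
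$$

**Theorem 2.** *Fix β and integers $j,m\ge1$ with $j-\frac12<m\beta<j$. Put $q=2j-1$ and $r=j/m-\beta$. For small α there is an even stationary state of period $1/m$, with one crest per period, such that*

$$
U\to\frac{\pi\beta}{qr}\cos\!\left(\frac{\pi x}{r}\right)\mathbf 1_{\{|x|<r/2\}}
\quad\text{in }L^2\!\left(-\tfrac1{2m},\tfrac1{2m}\right), \tag{4}
$$

$$
1+\rho=\frac{2m\beta}{q}\left(1-\frac{\pi^2D}{r^2}+o(\alpha^2)\right). \tag{5}
$$

*If $j\ge2$, this state is linearly unstable on the ring for small α.*

Section III shows that every tooth is attained. Section V shows that nothing else is.

## III. Wavelike patterns

### A. Stability

A perturbation $e^{2\pi imx}$ of the uniform state grows at the rate

$$
\hat g(2\pi m\alpha)-1-\frac{\sin 2\pi m\beta}{2\pi m\beta}.
$$

Its limit as α → 0 is positive exactly when $j-\frac12<m\beta<j$ for some $j$. The bases of the teeth are therefore the instability intervals of the modes. Their heights require a nonlinear argument.

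### B. Nonlinear solution

Fix $1\le j\le m/2$, and write $q=2j-1$, $\lambda=1/m$ and $\beta=j\lambda-r$, with $0<r<\lambda/2$. We seek $v=Ap$, where $p$ is a probability density on the cell $\mathbb R/\lambda\mathbb Z$. We identify the cell with $[-\lambda/2,\lambda/2]$.

The competition window covers $2j$ cells less an arc of length $2r$. Hence Eq. (2) becomes

$$
g_\alpha*p=A(q+\Phi)p,\qquad \Phi(x)=1-\int_{x-r}^{x+r}p. \tag{6}
$$

Integration gives

$$
\frac1A=q+\theta,\qquad 1+\rho=\frac{2m\beta}{q+\theta},\qquad \theta=\int\Phi p. \tag{7}
$$

The *overlap* θ is the probability that two independent points drawn from $p$ are more than $r$ apart in the cell.

Let $\nu_s$ be the uniform distribution on $[-s,s]$, for $0\le s\le\lambda/2$, with $\nu_0=\delta_0$. Let $\mathcal K$ be the set of mixtures of the $\nu_s$. Its elements have an even density, nonincreasing in $|x|$, and possibly an atom at 0. This set is convex and weakly compact. It is closed under convolution, because the intersection of two arcs shrinks as their centers separate. In particular, Φ is nondecreasing in $|x|$ for every element of $\mathcal K$.

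Put $c(x)=\cos(2\pi x/\lambda)$ and $\ell(\nu)=\int c\,d\nu$. Then $\ell(\nu_s)\ge0$ for all $s$, and $\ell(\nu_s)\ge2/\pi$ for $s\le\lambda/4$.

**Lemma 1.** *Let $\nu\in\mathcal K$ and $0<r<\lambda/2$, and form Φ from ν. If*

$$
\operatorname{Cov}_\nu\!\left(c,\frac1{q+\Phi}\right)=0,
$$

*then either ν is uniform, so that $\ell=0$, or ν is supported in $[-r/2,r/2]$, so that $\ell\ge2/\pi$ and $\theta=0$.*

*Proof.* Let $[-b,b]$ be the support of ν, and assume $b>0$. The covariance of two functions is

$$
\tfrac12\iint\big(f_1(x)-f_1(y)\big)\big(f_2(x)-f_2(y)\big)\,d\nu(x)\,d\nu(y).
$$

Both of our functions are nonincreasing in $|x|$, and $c$ is strictly decreasing. Thus zero covariance forces Φ to be constant on $(0,b)$.

Now Φ is a mixture of the monotone functions $\Phi_s$ formed from $\nu_s$. Almost every $\Phi_s$ in the mixture must therefore be constant on $(0,b)$.

This fails if $r/2<s<\lambda/2$. Indeed, one of the arcs $[x-r,x+r]$ and $[-s,s]$ contains the other at $x=0$, whereas neither does at $x=s$. So if $b<\lambda/2$, only values $s\le r/2$ occur.

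If $b=\lambda/2$, the values $s\le r/2$ are excluded too, since then $\Phi_s(0)=0<\Phi_s(\lambda/2)$. In that case ν is uniform. ∎

We solve Eq. (6) in two ways.

- **(a)** Fix $r$, and put $\ell_0=\frac12$.
- **(b)** Fix $\theta_0\in(0,1)$, define $r=r(p)$ by $\theta=\theta_0$, and put $\ell_0=(1-\theta_0)/2$.

In case (b), the difference of two independent points drawn from $p$ has a density in $\mathcal K$. Consequently $r(p)$ is unique, depends continuously on $p\in L^1$, and satisfies $0<r(p)\le(1-\theta_0)\lambda/2$.

Let $K$ be the closed convex subset of $L^1$ formed by the densities $p\in\mathcal K$ with $\ell(p)\ge\ell_0$. Define

$$
\mathcal Tp=\frac1Z\,\frac{g_\alpha*p}{q+\Phi},
$$

where $Z\in[1/(q+1),1/q]$ normalizes the mass. This map is continuous. For fixed α its images are uniformly bounded densities in $\mathcal K$, so they form a precompact set by Helly's theorem. Moreover,

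$$
\ell(\mathcal Tp)=\hat g(2\pi m\alpha)\,\ell(p)+\frac1Z\operatorname{Cov}_{g_\alpha*p}\!\left(c,\frac1{q+\Phi}\right), \tag{8}
$$

and the covariance is nonnegative.

Suppose that α → 0, $p\rightharpoonup\nu$, and $r$ tends to a limit in $(0,\lambda/2)$. Then Φ converges locally uniformly away from the two points $\pm r$, which carry no ν-mass. Thus both θ and the covariance in Eq. (8) pass to the limit.

We claim that $\mathcal TK\subset K$ for small α. Otherwise Eq. (8) gives a sequence, with α → 0, along which $\ell(p)\to\ell_0$ and the covariance tends to zero. Let ν be a weak limit.

In case (b), $r$ cannot tend to zero along this sequence. If it did, we would have $1-\theta_0\le\nu(\{0\})^2\le\ell_0^2$, which is false. Lemma 1 therefore applies in both cases, and it contradicts $0<\ell_0<2/\pi$. This proves the claim.

Schauder's theorem now gives a fixed point $p\in K$, which solves Eq. (6) with $A=Z$. It is continuous and nonconstant. It is also positive, since Eq. (6) makes its zero set both open and closed.

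At these fixed points, Eq. (8) again forces the covariance to tend to zero. Lemma 1 and Eq. (7) give the following conclusions.

- In case (a), every weak limit of $p$ is supported in $[-r/2,r/2]$. Hence θ → 0 and $\rho\to2m\beta/q-1$.
- In case (b), $\theta=\theta_0>0$ forces $r\to0$. Hence $\beta\to j/m$ and $\rho\to(1-\theta_0)/(q+\theta_0)$.

These limits fill the interiors of the ramp and the cliff. The uniform state supplies the segment $\rho=0$. Since these points are dense in $\mathcal D_0$, every point of $\mathcal D_0$ is a limit of points of $\mathcal D_\alpha$.

## IV. Cluster patterns

The states of case (a) break up into $m$ separated clusters. We derive their profile (4) and the correction (5) in the Appendix. The limiting profile is a truncated cosine for every $m$, including $m=2$.

We now prove that these states are unstable for $j\ge2$. Positivity of $v$ gives

$$
2\phi(x)\phi(y)\le\phi(x)^2\frac{v(y)}{v(x)}+\phi(y)^2\frac{v(x)}{v(y)}.
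$$

Integrating against $g_\alpha(x-y)$ yields the ground-state inequality

$$
\int\phi\,(g_\alpha*\phi)\le\int V\phi^2. \tag{9}
$$

The linearization of Eq. (1) on $L^2$ of the ring is $B-vH$, where

$$
B\phi=g_\alpha*\phi-V\phi,\qquad H\phi(x)=\int_{x-\beta}^{x+\beta}\phi.
$$

By Eq. (9), the self-adjoint operator $B$ is nonpositive.

Let $v_0$ be the $L^2$ limit of $v$, and put $V_0=Hv_0$. The operator $B$ converges strongly to multiplication by $1-V_0$, which vanishes on the support of $v_0$. Also, $vH$ converges in norm to the compact operator $v_0H$. Hence

$$
K_\alpha(z):=(z-B)^{-1}vH\longrightarrow z^{-1}v_0H
$$

in norm, locally uniformly for $\operatorname{Re}z>0$.

Each of the $m$ clusters of $v_0$ has mass $1/q$. On their span, $qv_0H$ acts as the symmetric matrix whose entry is 1 for cyclic index distance at most $j-1$, and 0 otherwise. For $j\ge2$, its principal minor on the indices $0,1,j$ is

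$$
\det\begin{pmatrix}1&1&0\\1&1&1\\0&1&1\end{pmatrix}=-1.
$$

Therefore $-v_0H$ has an eigenvalue $z_0>0$, which is isolated by compactness.

On a small circle about $z_0$, the inverses $(I+K_\alpha(z))^{-1}$ are uniformly bounded for small α. Suppose they existed throughout the disc along a sequence α → 0. The maximum principle would bound them at $z_0$, contradicting the singularity of $I+z_0^{-1}v_0H$. So $I+K_\alpha(z)$ is singular somewhere in the disc. By the Fredholm alternative, that point is an eigenvalue of $B-vH$ with positive real part.

## V. Order parameter

### A. Bounds and sphere packing

Divide Eq. (2) by $v$, integrate, and use the evenness of $g$:

$$
1+\rho=\frac12\int_0^1\!\!\int g_\alpha(y)\left[\frac{v(x+y)}{v(x)}+\frac{v(x)}{v(x+y)}\right]dy\,dx\ge1. \tag{10}
$$

Equality holds only for constant $v$. This proves the observation of [3] that every pattern has $\rho>0$.

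For the upper bound we allow any dimension. Let $\mathbb T$ be a flat $d$-dimensional torus whose nonzero periods have length at least $2\beta$. Let $h_\beta$ be the normalized indicator of the ball $B_\beta$, and let $1+\rho(t)$ be the spatial mean of $u$. Denote by $P$ the largest number of points in $\mathbb T$ with mutual distances greater than β, and put

$$
\rho_P=\frac{P|B_\beta|}{|\mathbb T|}-1.
$$

**Theorem 3.** *For every probability measure used as the growth kernel, every positive continuous solution of Eq. (1) satisfies $\limsup_{t\to\infty}\rho(t)\le\rho_P$.*

*Conversely, let $\eta>0$. For the kernel $(1-\epsilon)\delta_0+\epsilon/|\mathbb T|$, with some small $\epsilon>0$, a nonempty open set of initial data satisfies $|\rho(t)-\rho_P|<\eta$ for all $t\ge0$.*

*The supremum of $\rho_P$ over all tori is $2^d\Delta_d-1$.*

The first part uses a continuous form of the Motzkin–Straus inequality [8], whose connection with selection dynamics is well known [9]. The Lyapunov function in the second part is modeled on Hofbauer's [10].

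*Proof.* Put $v=u/|B_\beta|$, $V=h_\beta*u$, $n=\int v$ and $E=\int vV$. Then $\dot n=n-E$.

Draw $k$ independent points from the density $v/n$, and join those at distance at most β. This graph has no independent set of size $P+1$. By Turán's theorem it has at least $\frac k2(k/P-1)$ edges. Its expected number of edges is $\binom k2E/n^2$. Letting $k\to\infty$ gives

$$
E\ge n^2/P.
$$

Thus $\dot n\le n-n^2/P$, which proves the upper bound.

For the stated kernel, $\dot v=(1-\epsilon)v+\epsilon n/|\mathbb T|-vV$. Define

$$
\mathcal G=\ln n-\frac En+\frac{2\epsilon}{|\mathbb T|}\int\ln\frac{|\mathbb T|v}{n}.
$$

Differentiation and the Cauchy–Schwarz inequality give

$$
n\dot{\mathcal G}=2\int\frac{\dot v^2}{v}-\frac{\dot n^2}{n}\ge0.
$$

Jensen's inequality and the bound on $E$ give $\mathcal G\le\ln n-n/P$. The right side has its unique maximum, $\ln P-1$, at $n=P$.

Place narrow bumps of unit mass at the $P$ points, so that $n=E=P$. Add a small positive constant, and then choose ε small. This makes $\mathcal G(0)$ as close to $\ln P-1$ as we wish, and the same holds for uniformly nearby data. Since $\mathcal G$ cannot decrease, $n(t)$ stays close to $P$ forever.

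Finally, $2^{-d}(1+\rho_P)$ is the density of a periodic packing by balls of radius $\beta/2$. Periodic packings approach the optimal density [11]. Passing to a sublattice and dilating slightly meets our conditions on periods and distances. ∎

The supremum is $1$ for $d=1$, $2\pi/\sqrt3-1$ for $d=2$, and $8\pi/\sqrt{18}-1$ for $d=3$ [12]. On the ring, every stationary state satisfies

$$
0\le\rho\le2\beta\big(\lceil1/\beta\rceil-1\big)-1<1. \tag{11}
$$

### B. Quantization

Consider arbitrary stationary states with $\alpha_k\to0$ and $(\beta_k,\rho_k)\to(\beta,\rho)$. We must show that $(\beta,\rho)\in\mathcal D_0$.

By Eq. (11), we may assume $\beta>0$ and $\rho>0$. If $\beta=j/m$ in lowest terms, we may also assume

$$
\rho>\frac1{2j-1}, \tag{12}
$$

since otherwise the point lies on a cliff. Note that $n_k\to n=(1+\rho)/(2\beta)$.

We first exclude concentration on the dispersal scale.

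**Lemma 2.** *Let $0\le f\in L^1(\mathbb R)\cap L^\infty(\mathbb R)$ satisfy $g*f=Vf$, where $V$ is bounded and nondecreasing. Then $f=0$.*

*Proof.* Since $g$ is even, for every $t>0$ we have

$$
\int\big[V(\xi+t)-V(\xi)\big]f(\xi)f(\xi+t)\,d\xi=0.
$$

The integrand is nonnegative. Integrating over $t$ shows that $V$ is constant almost everywhere on $\{f>0\}$. If $f\ne0$, integrating the equation shows that this constant is 1. Then $(\hat g-1)\hat f=0$. Since $\hat g<1$ away from the origin, this forces $f=0$. ∎

**Lemma 3.** *Under the preceding assumptions,*

$$
\omega_k:=\sup_x\int_x^{x+\alpha_k}v_k\longrightarrow0.
$$

*Proof.* Otherwise, along a subsequence, the intervals $[x_k,x_k+\alpha_k]$ carry mass at least $c_0>0$, with $x_k\to x_*$. We may assume that $v_k\,dx$ converges weakly to a periodic measure ν, of mass $n$ per period.

Put $y_i=x_*+i\beta$. Then

$$
\nu\big((y_i-\beta,y_i+\beta)\big)=\nu\big([y_{i-1},y_{i+1})\big)-\nu(\{y_{i-1}\}).
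$$

Average this identity over $i=-1,\dots,-I$, and let $I\to\infty$. The first term on the right has mean $2\beta n=1+\rho$.

For irrational β, the points $y_i$ are distinct modulo 1, so the last term has mean zero. For $\beta=j/m$, it has mean at most $n/m=(1+\rho)/(2j)$. By $\rho>0$ in the first case, and by Eq. (12) in the second, the left side has mean greater than 1. Hence there is an index $i_0<0$ with

$$
\nu\big((y_{i_0}-\beta,y_{i_0}+\beta)\big)>1. \tag{13}
$$

For $\alpha_k\le\beta_k$, Eq. (2) gives

$$
v_kV_k=g_{\alpha_k}*v_k\le\|g\|_\infty V_k/\alpha_k.
$$

Consequently, the rescaled functions

$$
f_{k,i}(\xi)=\alpha_kv_k(x_k+i\beta_k+\alpha_k\xi),\qquad
V_{k,i}(\xi)=V_k(x_k+i\beta_k+\alpha_k\xi)
$$

satisfy $0\le f_{k,i}\le\|g\|_\infty$, $0\le V_{k,i}\le n_k$ and $V_{k,i}'=f_{k,i+1}-f_{k,i-1}$.

Along a diagonal subsequence, $f_{k,i}\to f_i$ weak-star and $V_{k,i}\to V_i$ locally uniformly, for every $i$. The limits satisfy

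$$
g*f_i=V_if_i,\qquad V_i'=f_{i+1}-f_{i-1},\qquad
\int f_i\le n,\qquad \int_0^1f_0\ge c_0.
$$

Equation (13) gives $V_{i_0}>1$ everywhere. Since $\int(V_{i_0}-1)f_{i_0}=0$, we have $f_{i_0}=0$.

Whenever $f_{i-1}=0$, the function $V_i$ is nondecreasing, so Lemma 2 gives $f_i=0$. Induction from $i_0$ yields $f_0=0$, a contradiction. ∎

For $|y|\le\alpha_k$, we have $|V_k(x+y)-V_k(x)|\le\omega_k$. Equation (2) therefore gives

$$
\int_0^1v_k(V_k-1)^2=\int_0^1v_k\,(g_{\alpha_k}*V_k-V_k)\le n_k\omega_k.
$$

By the Cauchy–Schwarz inequality,

$$
\int_0^1v_k|V_k-1|\longrightarrow0. \tag{14}
$$

We next turn Eq. (14) into an arithmetic constraint. Dropping the index $k$ for a moment, let $M(x)=\int_0^xv$. Consider the two increasing curves in the $(X,Y)$ plane

$$
\Gamma=\{(M(x),M(x+\beta))\},\qquad
\Gamma'=\{(M(x),M(x-\beta)+1)\}.
$$

Both are invariant under translation by $(n,n)$. Their vertical separation at $X=M(x)$ is $|V(x)-1|$.

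Following Minty [13], use the coordinates $s=X+Y$ and $W=Y-X$. Then Γ is the graph of a 1-Lipschitz function $W(s)$, of period $2n$, with values in $[0,n]$. The map $(X,Y)\mapsto(Y,X+1)$ takes Γ to Γ′. Hence Γ′ is the graph of $1-W(s-1)$.

Computing the area between the curves, per period, in both coordinate systems gives the exact identity

$$
\int_0^{2n}|W(s)+W(s-1)-1|\,ds=2\int_0^1v\,|V-1|\,dx. \tag{15}
$$

Also, $M(x+\beta)-M(x)$ has mean $\beta n$ over the ring, so $\max W\ge\beta n$.

Apply the Arzelà–Ascoli theorem to the functions $W_k-\frac12$. By Eqs. (14) and (15), a subsequence converges to a 1-Lipschitz function $w$ with

$$
w(s+1)=-w(s),\qquad w(s+2n)=w(s),\qquad
\max w\ge\beta n-\tfrac12=\tfrac\rho2>0.
$$

Thus $w$ is nonconstant and has a least period. Since 2 is a period and 1 is not, the least period is $2/q$ for an odd integer $q=2j-1$. Since $2n$ is also a period,

$$
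n=\frac mq\quad\text{for some integer }m.
$$

Finally, $1-1/q$ is a period, so $w(s+1/q)=-w(s)$. The Lipschitz bound then gives $|w|\le1/(2q)$. Therefore

$$
\rho=\frac{2m\beta}{q}-1,\qquad 0<\rho\le\frac1q.
$$

These relations imply $q<2m\beta\le m$, so $2j\le m$. The point $(\beta,\rho)$ lies on a ramp of Eq. (3).

Together with Sec. III and the boundedness in Eq. (11), this proves the Hausdorff convergence in Theorem 1. The statement for fixed irrational β follows as well, because construction (a) keeps β fixed. ∎

### C. Peak adding

For fixed $\beta<\frac12$, the upper bound in Eq. (11) is attained as α → 0 by the state with $j=1$ and $m=\lceil1/\beta\rceil-1$. Along this envelope, one crest is added whenever $1/\beta$ passes an integer. The thresholds are equally spaced, so the ratio of successive spacings is exactly 1.

The $m$-crest state with $j=1$ exists, for small α, at every β with $m<1/\beta<2m$. Different crest numbers therefore coexist. In particular, the switch from two to three crests reported in [3], at $1/\beta=3.43$, lies inside the limiting coexistence interval $3<1/\beta<4$.

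## VI. Entropy

The entropy deficit of [3], relative to the uniform state, is

$$
\Delta S=\int_0^1\frac UN\ln\frac UN\,dx,\qquad N=1+\rho.
$$

The $L^2$ convergence in Eq. (4) allows passage to the limit in this integral. Use $\int_0^{\pi/2}\cos y\,\ln\cos y\,dy=\ln2-1$ and $2mr=1-q\rho$, where ρ now denotes the limiting value. For the states of Theorem 2 we obtain

$$
\Delta S\longrightarrow\ln\frac{2\pi/e}{1-(2j-1)\rho}. \tag{16}
$$

The entropy thus decreases as ρ increases along each ramp. It depends on $j$ but not on $m$, so it is not a function of ρ alone. The limiting deficit is $\ln(2\pi/e)>0$ at the foot of a ramp, and diverges at its top.

## VII. Conclusions and outlook

For short-range dispersal, the stationary diagram of Eq. (1) is the comb (3). The teeth with $j=1$ are the limiting form of the arches computed in [3]. Beneath them lie infinitely many further teeth, whose ramps we realized by unstable cluster patterns. No other limiting values of the order parameter occur, whatever the shape of the pattern. The height of the comb is the one-dimensional case of a sharp sphere-packing bound.

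Some questions remain. We have not obtained a rate of convergence in Theorem 1, or uniqueness of the state at a given point of the comb. We have not proved stability of the patterns with $j=1$. For $d\ge2$, our sharpness argument uses rare long jumps, and it does not show that purely short-range dispersal reaches the packing bound.

## Appendix: Determination of the crest profile

Consider the solutions of case (a) in Sec. III. Put $\gamma=1-Aq=A\theta$, so that γ → 0 and $A\to1/q$. Equation (6) becomes

$$
g_\alpha*p-p=(A\Phi-\gamma)p. \tag{A1}
$$

Constants below are independent of α, which is assumed small.

Let $F(s)=\int_s^{\lambda/2}p$ and $\kappa=1-2r/\lambda$. For $0\le x\le r$, evenness shows that $\Phi(x)$ is the mass of the arc $[r-x,\lambda-r-x]$. Since $p$ is nonincreasing in $|x|$,

$$
\kappa F(r-x)\le\Phi(x)\le2F(r-x). \tag{A2}
$$

For $0<s<s'<\lambda/2$, choose a smooth even cutoff $0\le\psi\le1$ that vanishes for $|x|\le(s+s')/2$ and equals 1 for $|x|\ge s'$. Then $g_\alpha*\psi-\psi$ is $O(\alpha^2)$ and vanishes for $|x|\le s$. Testing Eq. (A1) with ψ gives

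$$
A\Phi(s)\ge2\gamma\quad\Longrightarrow\quad
\Phi(s)F(s')\le C_{s,s'}\,\alpha^2F(s). \tag{A3}
$$

**Step 1: $\gamma=O(\alpha^2)$.** For $r/2<s<s'<r$, Eq. (A2) gives $\Phi(s)\ge\kappa F(s)$. If the hypothesis of Eq. (A3) holds, then $F(s')\le C\alpha^2$. If it fails, then $F(s')\le F(s)\le C\gamma$. In either case,

$$
F(s')\le C_{s'}(\gamma+\alpha^2),\qquad r/2<s'<r. \tag{A4}
$$

Fix $0<\epsilon<\min(r/8,\lambda/2-r)$. Since $\Phi(r)\ge\kappa/2$, Eq. (A3) gives $F(r+\epsilon)\le C_\epsilon\alpha^2$. Monotonicity of $p$ gives

$$
F(r-\epsilon)-F(r+\epsilon)\le2\epsilon\,p(r-\epsilon)\le\frac{16\epsilon}{r}F(3r/4).
$$

By Eqs. (A2) and (A4), it follows that $\Phi(\epsilon)\le C\epsilon\gamma+C_\epsilon\alpha^2$, with $C$ independent of ε.

Now apply Eq. (9) to a smooth function supported in $(-\epsilon,\epsilon)$. This gives $\gamma\le\Phi(\epsilon)+C_\epsilon\alpha^2$. Choosing ε so that $C\epsilon<\frac12$ proves $\gamma=O(\alpha^2)$.

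**Step 2: compactness.** Multiply Eq. (A1) by $p$ and integrate. Since $1-\hat g(\xi)\ge c_1\min(\xi^2,1)$ for some $c_1>0$, Parseval's identity gives

$$
\sum_k\min(k^2,\alpha^{-2})\,|\hat p(k)|^2\le C\sum_k|\hat p(k)|^2,
$$

where $k\in2\pi\mathbb Z/\lambda$.

For fixed $R$ and $\alpha\le1/R$, the modes $|k|>R$ carry at most a fraction $C/R^2$ of the squared norm. Also, $|\hat p(k)|\le1$. Hence every sequence α → 0 has a subsequence along which $p\to p_0$ in $L^2$ and $\gamma/D\to\sigma$.

Fatou's lemma gives $p_0\in H^1$. By Sec. III, $p_0$ is supported in $[-r/2,r/2]$. It is continuous, so it vanishes at $\pm r/2$.

**Step 3: the limit equation.** By Eqs. (A2) and (A4), $\Phi/D$ is locally bounded on $(-r/2,r/2)$. Let $Q$ be a local weak-star limit of $A\Phi/D$. Dividing Eq. (A1) by $D$ and passing to the limit gives

$$
p_0''=(Q-\sigma)p_0\quad\text{on }(-r/2,r/2).
$$

An interior zero of the nonnegative function $p_0$ would be a double zero, and would force $p_0\equiv0$. Thus $p_0>0$ on this interval.

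For $r/2<s<r$, Eq. (A2) now shows that $\Phi(s)$ stays bounded away from zero. Since $F(s)\to0$, Eq. (A3) gives $F(s')=o(\alpha^2)$ for every $s'>r/2$. Using Eq. (A2) once more, we find $Q=0$.

So $p_0$ is the positive Dirichlet eigenfunction of unit mass on $(-r/2,r/2)$:

$$
p_0(x)=\frac{\pi}{2r}\cos\frac{\pi x}{r},\qquad \sigma=\frac{\pi^2}{r^2}.
$$

The limit does not depend on the subsequence. Since $U=2\beta Ap$ and $A=(1-\gamma)/q$, Eqs. (4) and (5) follow. With Sec. IV, this completes the proof of Theorem 2. ∎
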